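\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{Sharp Littlewood--Offord bounds for multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
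Let $f$ be a $d$-multilinear form in $n$ independent random signs. Jin, Kwan, Sauermann and Wang proved that its point probabilities are at most $n^{-1+o(1)}$, unless $f$ is close to being reducible. We find the optimal bound: it is of order $(\log n)/n$ for $d=2$, and of order $1/n$ for every $d\ge3$.

More generally, if $f$ is far from all forms of geometric rank less than $r$, then its point probabilities are $O(n^{-\min(r,d)/2})$, with an extra factor $\log n$ when $r=d$. The exponent is optimal for all $d$ and $r$. We also prove the optimal bound $O(n^{-3/2}\log n)$ for trilinear forms far from slice rank two. Thus every counterexample to Costello's trilinear conjecture is close to a sum of two products.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{polynomial Littlewood--Offord problem} asks how likely a polynomial of independent random signs is to take a prescribed value. Throughout, $\xi=(\xi_1,\dots,\xi_n)$ is uniform on $\{-1,1\}^n$, the field $\F$ is $\R$ or $\C$, and
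\[
\rho(f)=\sup_z\Pr[f(\xi)=z].
\]
For a linear form with $n$ nonzero coefficients, Erd\H os~\cite{Erd}, sharpening a bound of Littlewood and Offord, showed that $\rho(f)=O(n^{-1/2})$. For a polynomial of degree $d$ with $\Omega(n^d)$ nonzero coefficients, Meka, Nguyen and Vu~\cite{MNV} obtained $n^{-1/2+o(1)}$. The $o(1)$ was removed by Kwan and Sauermann~\cite{KS} for $d=2$, and for all $d$ by an argument of GPT-6 Pro presented by Grebennikov~\cite{Gre}.

A linear factor is enough to make $\rho(f)$ as large as $n^{-1/2}$. Costello~\cite{Cos} conjectured that polynomials far from being reducible satisfy the ``generic'' bound $n^{-d/2+o(1)}$, and proved this for bilinear forms. Kwan, Sah and Sawhney~\cite[Appendix B]{JKSW} refuted the conjecture for $d\ge3$. Their example is $L_1\cdots L_d-L_{d+1}\cdots L_{2d}$, where the $L_i$ are sums of disjoint sets of variables, and it vanishes with probability $\Omega(1/n)$. Jin, Kwan, Sauermann and Wang showed that $-1$ is the right exponent for multilinear forms.

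To state their result, fix a partition $\{1,\dots,n\}=I_1\cup\dots\cup I_d$ into \emph{blocks}. A \emph{$d$-multilinear form} is a polynomial each of whose monomials consists of one variable from each block. Two such forms $f,g$, with the same blocks and with coefficients in $\F$, are \emph{$b$-close} if $f-g$ has at most $bn^{d-1}$ nonzero coefficients. The zero form counts as reducible.

\begin{theorem}[{\cite[Theorem 1.9]{JKSW}}]\label{thm:old}
Fix $d\ge2$ and $\varepsilon>0$, and let $n$ be sufficiently large. Every $d$-multilinear form $f$ is $\varepsilon n$-close to a reducible form or satisfies $\rho(f)\le n^{-1+\varepsilon}$.
\end{theorem}

In related work, Grebennikov and Kwan~\cite{GK} proved a bound of $O(b^{-1+\varepsilon})$ for polynomials of degree $d\ne3$ in a bounded number of linear forms, at distance $bn^{d-1}$ from the reducible ones. The authors of~\cite{JKSW} observed that the factor $n^\varepsilon$ in Theorem~\ref{thm:old} cannot be deleted when $d=2$, and asked for a quantitative version (their question Q3). Our first result gives the optimal one.

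\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $b\ge2$, and let $f$ be a $d$-multilinear form. Then at least one of the following holds.
\begin{itemize}
\item[\textbf{A1}] $f$ is $b$-close to a reducible form.
\item[\textbf{A2}] $\rho(f)=O((\log b)/b)$ if $d=2$, and $\rho(f)=O_d(1/b)$ if $d\ge3$.
\end{itemize}
\end{theorem}

For $d\ge3$ the bound in Theorem~\ref{thm:old} thus becomes $O_d(1/(\varepsilon n))$, which is best possible in both $n$ and $\varepsilon$.

One can go below $1/n$ by excluding more structure. Question~1.8 of~\cite{JKSW} asks which assumptions restore the generic bound. We answer it for multilinear forms using two notions of rank, both computed over $\C$.

\begin{definition}
Let $T(x^1,\dots,x^d)$ be a $d$-multilinear form. Let $\Sigma_j(T)$ be the complex variety of those $(x^i)_{i\ne j}$ for which $T$ vanishes identically as a function of $x^j$. Its codimension does not depend on $j$, and is called the \emph{geometric rank} $\GR(T)$~\cite{KMZ}.

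The \emph{slice rank} $\SR(T)$ is the minimum of $\sum_j\codim U_j$ over subspaces $U_j\subseteq\C^{I_j}$ such that $T$ vanishes on $U_1\times\dots\times U_d$. Equivalently, it is the least $s$ for which $T=\ell_1g_1+\dots+\ell_sg_s$, with each $\ell_i$ a linear form in one block.
\end{definition}

Forms of geometric rank at most one are reducible, so Theorem~\ref{thm:sharp} is the case $r=2$ of our main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $r\ge1$ and $b\ge2$, and let $f$ be a $d$-multilinear form. Then at least one of the following holds.
\begin{itemize}
\item[\textbf{B1}] $f$ is $b$-close to a form of geometric rank less than $r$.
\item[\textbf{B2}] For a constant $C=C(d,r)$,
\[
\rho(f)\le\begin{cases}
Cb^{-r/2}&\text{if }r<d,\\
Cb^{-d/2}\log b&\text{if }r=d,\\
Cb^{-d/2}&\text{if }r>d.
\end{cases}
\]
\end{itemize}
\end{theorem}

Geometric rank $d$ therefore suffices for Costello's exponent, and we will see that no smaller rank does. Over $\C$, a form $T$ is a sum of at most $2^{d-1}\GR(T)$ reducible forms~\cite{CM}. Hence Theorem~\ref{thm:main} also implies the multilinear case of~\cite[Conjecture 1.14]{JKSW}, without the factor $n^\varepsilon$. (Over $\R$, take real parts, which at most doubles the number of summands.)

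Slice rank gives finer information about the obstructions.

\begin{theorem}\label{thm:slice}
Let $d\ge2$ and $b\ge2$, and let $f$ be a $d$-multilinear form.
\begin{enumerate}
\item If $f$ is not $b$-close to a multiple of a linear form, then $\rho(f)=O_d((\log b)/b)$.
\item If $d=3$ and $f$ is not $b$-close to a form of slice rank at most $2$, then $\rho(f)=O(b^{-3/2}\log b)$.
\item If $f$ is not $b$-close to any form $g$ with $\GR(g)<d$ or $\SR(g)\le d$, then $\rho(f)=O_d(b^{-d/2})$.
\end{enumerate}
\end{theorem}

Part (1) answers question Q1 of~\cite{JKSW} for multilinear forms. Part (2) recovers Costello's original exponent in degree three, once forms of the shape $\ell_1g_1+\ell_2g_2$ are excluded. The next result treats systems of forms, as in question Q4 of~\cite{JKSW}.

\begin{theorem}\label{thm:systems}
Let $d\ge2$, $r\ge q\ge1$ and $b\ge2$. Let $f=(f_1,\dots,f_q)$ be complex $d$-multilinear forms with the same blocks. Suppose that no nontrivial linear combination of them is $b$-close to a form of geometric rank less than $r$. Then
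\[
\rho(f)=O_{d,r}\bigl(b^{-\min(r-q+1,\,dq)/2}\bigr),
\]
with an extra factor $\log b$ if $r-q+1=dq$. In particular, $r\ge q(d+1)$ gives the generic bound $O(b^{-dq/2})$.
\end{theorem}

The following proposition makes our claims of optimality precise. In it, $c>0$ is a small constant depending on $d$ and $r$, and $n$ is large.

\begin{proposition}\label{prop:lower}
If $r\le d$ and $2\le b\le cn$, there is a form $f$ for which \textbf{B1} fails and $\rho(f)=\Omega(b^{-r/2})$. For $b=cn$, the following bounds are also attained up to constant factors: Theorem~\ref{thm:sharp} for $d=2$, Theorem~\ref{thm:main} for $r>d$, Theorem~\ref{thm:slice}(1) for $d\ne3$, and Theorem~\ref{thm:slice}(2).
\end{proposition}

\subsection{Further directions}
Theorem~\ref{thm:main} leaves a logarithmic gap when $r=d\ge3$. We expect that the logarithm is unnecessary there, but prove this only under the extra assumption in Theorem~\ref{thm:slice}(3). Our constants come from a compactness argument and are not explicit. Finally, we do not know whether the bound $O(1/n)$ holds for all polynomials of degree $d\ge3$ that are far from reducible. Our proofs rely on linearity in each block.

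\subsection{Organisation and notation}
Section~\ref{sec:outline} states the three ingredients of the proof. After some preliminaries in Section~\ref{sec:prelim}, they are proved in Sections~\ref{sec:local}--\ref{sec:lattice} and combined in Section~\ref{sec:final}. Proposition~\ref{prop:lower} is proved in the appendix.

From now on, a \emph{tensor} is a multilinear map $T:\F^{I_1}\times\dots\times\F^{I_d}\to\F^q$. Its \emph{entries} are its values on tuples of standard basis vectors, and $b$-closeness is defined by counting entries. Only Theorem~\ref{thm:systems} needs $q>1$. We write $Z(T)$ for the complex zero set of $T$, and $[d]=\{1,\dots,d\}$. The empty variety has infinite codimension.

\section{Proof outline}\label{sec:outline}

We first find many small subtensors of $f$ that lack the excluded structure. We then bound $\rho(f)$ by the density of integer zeros of one of them, and finally estimate that density.

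\subsection{Finding subtensors}
The first step applies to any algebraically defined structure.

\begin{definition}
Fix $d$ and $q$. A \emph{closed class} $\X$ consists of a Zariski-closed set of multilinear maps $V_1\times\dots\times V_d\to\F^q$, containing zero, for each tuple of finite-dimensional $\F$-vector spaces. We require that $\X$ be preserved under composition with linear maps $V_j'\to V_j$.
\end{definition}

To obtain the optimal dependence on $b$, we measure families of subtensors by how much they branch.

\begin{definition}
For a word $w=(j_1,\dots,j_k)\in[d]^k$, let $I^w=I_{j_1}\times\dots\times I_{j_k}$. For $\sigma\in I^w$, let $T[\sigma]$ be the subtensor on the indices that occur in $\sigma$. For $\A\subseteq I^w$ and an initial segment $\sigma$, the \emph{link} $\A_\sigma$ is $\{\tau:\sigma\tau\in\A\}$.

If $k=0$, we call $\A$ \emph{$b$-small} if it is empty. If $k\ge1$, we call $\A$ \emph{$b$-small} if $\A_i$ is $b$-small for all but at most $b$ indices $i\in I_{j_1}$. A set that is not $b$-small is \emph{$b$-large}.
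\end{definition}

\begin{lemma}\label{lem:local}
For every closed class $\X$ there is $K\ge1$ with the following property. If $b>0$ and a tensor $T$ is not $Kb$-close to any member of $\X$, then $\{\sigma\in I^w:T[\sigma]\notin\X\}$ is $b$-large for some word $w$ of length at most $K$.
\end{lemma}

This plays the role of~\cite[Lemma 2.2]{JKSW}, which concerns reducible tensors. The proof adapts the induction in Draisma's Noetherianity theorem~\cite{Dra}: one differentiates an equation of least degree and solves for one tensor in terms of smaller ones. Draisma and Karam~\cite{DK} used that idea to find subtensors of high partition rank.

\subsection{Passing to a lattice}
For $B>0$ and $S\subseteq\C^N$, define
\[
\mu_B(S)=B^{-N}\sum_{x\in S\cap\Z^N}e^{-\pi|x|^2/B^2}.
\]
This is a smoothed density of $S$ among the integer points of size about $B$.

\begin{lemma}\label{lem:transfer}
Let $T$ be a tensor, let $w$ be a word of length $k\ge1$, and let $\A\subseteq I^w$ be $b$-large. Then some $\sigma\in\A$ satisfies
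\[
\rho(T)\le\mu_B\bigl(Z(T[\sigma])\bigr),\qquad\text{where }B=\sqrt{b/(2k)}.
\]
\end{lemma}

For linear forms, replacing many coefficients by many copies of a single one is a standard use of Hal\'asz' Fourier method~\cite{Hal}; see Tao and Vu~\cite{TV}. We perform one such replacement for each letter of $w$. A different reduction to lattice points, for polynomials in boundedly many linear forms, is the basis of~\cite{GK}.

\subsection{Counting integer zeros}
We have no control over the coefficients of $T[\sigma]$, so the count must be uniform in them. Put
\[
h_{s,c}(B)=\begin{cases}B^{-\min(s,c)}&\text{if }s\ne c,\\ B^{-s}\log(2B)&\text{if }s=c.\end{cases}
\]

\begin{theorem}\label{thm:lattice}
Let $T$ be a complex tensor with $d\ge2$ blocks, $q$ components and $N$ variables, and let $B\ge1$. The following hold with implied constants depending only on $N,d,q,r$.
\begin{enumerate}
\item If every nontrivial linear combination of the components of $T$ has geometric rank at least $r\ge q$, then $\mu_B(Z(T))=O(h_{dq,\,r-q+1}(B))$.
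\item If $q=1$ and $\SR(T)\ge2$, then $\mu_B(Z(T))=O(B^{-2}\log(2B))$.
\item If $q=1$, $d=3$ and $\SR(T)\ge3$, then $\mu_B(Z(T))=O(B^{-3}\log(2B))$.
\item If $q=1$, $\GR(T)\ge d$ and $\SR(T)>d$, then $\mu_B(Z(T))=O(B^{-d})$.
\end{enumerate}
\end{theorem}

Here is the idea for $q=1$. When all blocks except the $j$th are fixed, the integer zeros form a lattice. Away from $\Sigma_j(T)$ this lattice lies in a hyperplane, so its density decays at least as fast as $1/B$. With Gaussian weights this is an exact differential inequality, and the $d$ inequalities can be added. Hence $B^d\mu_B(Z(T))$ can increase only because of points on the varieties $\Sigma_j(T)$.

Rescaling one block at a time goes back to Davenport's shrinking lemma (see~\cite{Sch}), and is applied to multilinear equations in~\cite{LZ,BL}. The inequality for a single lattice is due to Banaszczyk~\cite{Ban}.

\section{Preliminaries}\label{sec:prelim}

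Each part of the first fact follows by induction on the length of $w$.

\begin{fact}\label{fact:small}
Let $w$ be a word of length $k$.
\begin{enumerate}
\item Subsets of a $b$-small set are $b'$-small for all $b'\ge b$. The union of a $b$-small set and a $b'$-small set is $(b+b')$-small.
\item A $b$-small subset of $I^w$ has at most $kbn^{k-1}$ elements.
\item Fix some positions of $w$, forming a subword $w'$. If $\A\subseteq I^{w'}$ is $b$-small, then so is the set of $\sigma\in I^w$ whose restriction to those positions lies in $\A$.
\item If $\A\subseteq I^{ww'}$ is $b$-small, then so is $\{\sigma\in I^w:\A_\sigma\text{ is $b$-large}\}$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:closed}
For $r\ge1$, the following are closed classes: the forms with $\GR<r$, the forms with $\SR\le r$, and the $q$-tuples of forms having a nontrivial complex linear combination with $\GR<r$. A union of two closed classes is a closed class.
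\end{fact}

\begin{proof}
Geometric rank does not increase under linear substitutions in the blocks, and its sublevel sets are Zariski-closed over $\C$~\cite{KMZ}. The other two classes are clearly preserved by substitutions too. They are closed because they are finite unions of projections of closed sets along projective varieties, namely products of Grassmannians and $\mathbb P^{q-1}$. For $\F=\R$, take real and imaginary parts of the defining equations. The last assertion is immediate.
\end{proof}

\begin{fact}\label{fact:reducible}
If $d\ge2$ and $\GR(T)\le1$, then $T$ is reducible over $\F$.
\end{fact}

\begin{proof}
We may assume $T\ne0$. The variety $\Sigma_d(T)$ contains a hypersurface $\{g=0\}$, with $g$ irreducible. Then $g$ divides the coefficient in $T$ of each variable of the last block, so it is a proper factor of $T$. As $T$ is homogeneous of degree one in each block, $g$ and $T/g$ are multilinear forms in complementary sets of blocks. The entries of $T$, arranged as a matrix according to this partition, therefore have rank one. Such a matrix factors over $\F$.
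\end{proof}

\begin{fact}\label{fact:trivial}
If $V\subseteq\C^N$ is defined by polynomials of degree at most $D$ and $\codim V\ge c$, then $\mu_B(V)=O_{N,D}(B^{-c})$ for $B\ge1$.
\end{fact}

\begin{proof}
By B\'ezout's inequality, the degrees of the components of $V$ sum to $O_{N,D}(1)$. An irreducible variety of dimension $k$ and degree $\delta$ has at most $\delta(2R+1)^k$ integer points in $[-R,R]^N$, as one sees by slicing along a nonconstant coordinate and using induction. Now sum over the dyadic shells $R=2^\ell B$.
\end{proof}

\section{A local-to-global lemma for closed classes}\label{sec:local}

Suppose that Lemma~\ref{lem:local} fails for $\X$. Then for each integer $\nu\ge1$ there are a tensor $T_\nu$ and a number $b_\nu>0$ such that:
\begin{itemize}
\item $T_\nu$ is not $\nu b_\nu$-close to any member of $\X$;
\item for every word $w$ of length at most $\nu$, the set $\{\sigma\in I^w:T_\nu[\sigma]\notin\X\}$ is $b_\nu$-small.
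\end{itemize}
Fix a nonprincipal ultrafilter on the positive integers. We say that a statement holds for \emph{almost all} $\nu$ if it holds on a member of the ultrafilter. We omit $\nu$ from $T,b,n,I_j$. Constants never depend on $\nu$.

A \emph{system} is a finite family $\mathbf S=(S_\alpha)$ in which $S_\alpha$ is, for each $\nu$, a multilinear form on $\prod_{j\in A_\alpha}\F^{I_j}$. The labels $\alpha$ and their \emph{types} $A_\alpha\subseteq[d]$ do not depend on $\nu$. A member of type $\emptyset$ is a scalar.

Introduce vector variables $v^j_1,v^j_2,\dots$ for each $j\in[d]$. A \emph{formula} is a polynomial over $\F$, independent of $\nu$, in the formal symbols $S_\alpha((v^j_{h_j})_{j\in A_\alpha})$. An assignment $v$ of vectors $v^j_h\in\F^{I_j}$ gives a formula $P$ a value $P(\mathbf S;v)$. A sequence of indices $\sigma$ \emph{violates} $P$ if $P(\mathbf S;v)\ne0$ for some assignment of vectors supported on the indices in $\sigma$.

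We call $P$ a \emph{law} of $\mathbf S$ if for every word $w$ there is a constant $C$ such that, for almost all $\nu$, the violators of $P$ in $I^w$ form a $Cb$-small set. By Fact~\ref{fact:small}(1), the laws form an ideal.

\begin{claim}\label{claim:correct}
For every system $\mathbf S$ there are a constant $C$ and a system $\mathbf S'$, with the same labels and types, such that for almost all $\nu$:
\begin{enumerate}
\item the scalars of $\mathbf S'$ equal those of $\mathbf S$, and every other $S'_\alpha$ differs from $S_\alpha$ in at most $Cbn^{|A_\alpha|-1}$ entries;
\item $P(\mathbf S';v)=0$ for every law $P$ of $\mathbf S$ and every assignment $v$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $a_k$ be the number of members whose type has size $k$. We use induction on $(a_d,\dots,a_1)$ in the lexicographic order.

Suppose first that all members are scalars. Then there are finitely many symbols, so the ideal of laws is finitely generated. Taking $w$ to be the empty word shows that each generator vanishes for almost all $\nu$. Thus $\mathbf S'=\mathbf S$ works.

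Otherwise, choose $\alpha$ whose type $A=A_\alpha$ has maximum size. Regard each formula as a polynomial in the symbols belonging to $\alpha$. Its coefficients are formulas for the system with $S_\alpha$ removed. If all coefficients of all laws are laws, apply the induction hypothesis to that smaller system and leave $S_\alpha$ unchanged.

In the remaining case, choose a law $P$ of least degree among those having a coefficient that is not a law. Since the laws form an ideal, some nonconstant monomial of $P$ has such a coefficient. Let $t=S_\alpha((v^j_{h_j})_{j\in A})$ be a symbol in that monomial, and put $H=\partial P/\partial t$. Since $\F$ has characteristic zero, $H$ also has a coefficient that is not a law. By minimality, $H$ is not a law. Hence there is a word $w$ such that, for every constant $C$, the violators of $H$ in $I^w$ form a $Cb$-large set for almost all $\nu$.

\medskip\noindent\textbf{Step 1: choosing reference vectors.}
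For each ordering $w'$ of $A$, apply the definition of a law to $P$ and the word $ww'$. Let $C_1$ be a constant that works for all these words. By Fact~\ref{fact:small}(4) and (1), all $\sigma\in I^w$ outside a $(d!\,C_1b)$-small set have the property that
\[
E=\Bigl\{i\in\prod_{j\in A}I_j:\ \sigma i\text{ violates }P\Bigr\}
\]
is $C_1b$-small in every ordering of $A$. For almost all $\nu$ we can therefore fix such a $\sigma$ that also violates $H$. Fix an assignment $u$, supported on $\sigma$, of the finitely many vector variables in $P$, such that $\eta=H(\mathbf S;u)\ne0$.

Let $\mathbf U$ be the system consisting of the scalar $\eta^{-1}$, the members $S_\beta$ with $\beta\ne\alpha$, and all forms obtained by inserting vectors from $u$ into at least one argument of a member of $\mathbf S$. (For the remaining $\nu$, define $\mathbf U$ arbitrarily.) The new members have types of size less than $|A|$, so the induction hypothesis applies to $\mathbf U$.

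\medskip\noindent\textbf{Step 2: solving for $S_\alpha$.}
For each $j\in A$, replace $u^j_{h_j}$ by $u^j_{h_j}+s_jx^j$, where $s_j\in\F$ and $x^j\in\F^{I_j}$. Expand each symbol in $P(\mathbf S;u)$ by multilinearity. The value $S_\alpha(x)$ arises only from the symbol $t$, where it is multiplied by $\prod_{j\in A}s_j$. Every other coefficient in these expansions is a value of a member of $\mathbf U$. The coefficient of $\prod_{j\in A}s_j$ in $P$ therefore equals
\[
\eta\bigl(S_\alpha(x)-\Psi(\mathbf U)(x)\bigr).
\]
Here $\Psi$ is a linear combination, independent of $\nu$, of products of members of $\mathbf U$, and in each product the nonempty types partition $A$. In particular, $\Psi(\mathbf U)$ is a multilinear form of type $A$.

If $i\notin E$ and $x^j$ is the standard basis vector indexed by $i_j$, then $P$ vanishes for all values of the $s_j$. Thus $S_\alpha$ and $\Psi(\mathbf U)$ agree on all entries outside $E$.

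\medskip\noindent\textbf{Step 3: correcting the smaller system.}
Given a law $Q$ of $\mathbf S$, let $Q^*$ be the formula for $\mathbf U$ obtained by substituting $\Psi$ for $S_\alpha$. A sequence that violates $Q^*$ either violates $Q$ or contains all the indices of some $i\in E$. For a fixed word, the sequences of the second kind form an $O(b)$-small set, by Fact~\ref{fact:small}(3) and (1). So $Q^*$ is a law of $\mathbf U$.

Let $\mathbf U'$ be given by the induction hypothesis. Take $S'_\beta$ from $\mathbf U'$ for $\beta\ne\alpha$, and put $S'_\alpha=\Psi(\mathbf U')$. Then $Q(\mathbf S';v)=Q^*(\mathbf U';v)=0$ for all $Q$ and $v$, which proves (2).

For (1), changing $O(bn^{|D|-1})$ entries of a factor of type $D$ changes $O(bn^{|A|-1})$ entries of a product of type $A$. So $\Psi(\mathbf U')$ and $\Psi(\mathbf U)$ differ in $O(bn^{|A|-1})$ entries. Finally, $|E|=O(bn^{|A|-1})$ by Fact~\ref{fact:small}(2).
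\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Apply Claim~\ref{claim:correct} to the system formed by the $q$ components of $T$. For almost all $\nu$, it gives a tensor $T'$ that is $O(b)$-close to $T$ and satisfies all the laws of $T$.

Consider any polynomial vanishing on the members of $\X$ with domain $(\F^m)^d$. Evaluating it on the array $(T(v^1_{h_1},\dots,v^d_{h_d}))_{h\in[m]^d}$ gives a formula. This formula is a law, since each of its violators satisfies $T[\sigma]\notin\X$. Hence, for every $m$, the composition of $T'$ with any linear maps $\F^m\to\F^{I_j}$ lies in $\X$. Take these maps to be surjective, and compose with right inverses, to see that $T'\in\X$. For large $\nu$ this contradicts the choice of $T_\nu$.
\end{proof}

\section{From random signs to integer points}\label{sec:transfer}

Write $e(\theta)=e^{2\pi i\theta}$ and $\psi(\theta)=1-\cos2\pi\theta$. For a summable weight $\omega:\Z\to[0,\infty)$, put $\widehat\omega(\theta)=\sum_y\omega(y)e(\theta y)$. Any vectors $a_1,\dots,a_m,z\in\C^q$ generate a free abelian group of finite rank. Integrating over its homomorphisms $\chi$ to $\R/\Z$, with Haar probability measure, gives
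\begin{equation}\label{eq:fourier}
\sum_{\substack{y\in\Z^m\\ \sum_ia_iy_i=z}}\ \prod_i\omega_i(y_i)=\int e(-\chi(z))\prod_i\widehat{\omega_i}(\chi(a_i))\,d\chi.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $Y_1,\dots,Y_n$ be independent continuous-time simple random walks on $\Z$, started at zero, so that $\mathbb E\,e(\theta Y_i(t))=e^{-t\psi(\theta)}$. For $\tau\in[0,\infty)^n$, put
\[
p(\tau)=\Pr[T(Y_1(\tau_1),\dots,Y_n(\tau_n))=0].
\]
Conditioning on the walks outside $I_j$ and using \eqref{eq:fourier}, we see that $p(\tau)$ is an average of functions $\exp(-\sum_{i\in I_j}c_i\tau_i)$ with $c_i\ge0$. Thus $p$ is nonincreasing in each coordinate, and convex in each block when the other blocks are fixed.

\medskip\noindent\textbf{Step 1: from signs to walks.}
We have $|\cos2\pi\theta|\le\exp(-\frac12\sin^22\pi\theta)=\exp(-\psi(2\theta)/4)$, and $\chi\mapsto2\chi$ preserves Haar measure. So \eqref{eq:fourier} gives
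\[
\Pr\Bigl[\sum_ia_i\xi_i=z\Bigr]\le\Pr\Bigl[\sum_ia_iY_i(1/4)=0\Bigr].
\]
Applying this to each block in turn, conditionally on the others, yields $\rho(T)\le p(\frac14\mathbf 1)$.

\medskip\noindent\textbf{Step 2: selecting the indices.}
For an initial segment $\sigma=(i_1,\dots,i_\ell)$, define
\[
\tau^\sigma=\frac{k-\ell}{4k}\,\mathbf 1+\frac b{4k}\bigl(\mathbf 1_{\{i_1\}}+\dots+\mathbf 1_{\{i_\ell\}}\bigr).
\]
For the empty segment this is $\frac14\mathbf 1$. Suppose that $\ell<k$ and $\A_\sigma$ is $b$-large. Then the set $J\subseteq I_{j_{\ell+1}}$ of indices $i$ for which $\A_{\sigma i}$ is $b$-large has more than $b$ elements. Hence, coordinatewise,
\[
\frac1{|J|}\sum_{i\in J}\tau^{\sigma i}=\tau^\sigma-\frac1{4k}\mathbf 1+\frac b{4k|J|}\mathbf 1_J\le\tau^\sigma.
\]
The vectors $\tau^{\sigma i}$ differ only within one block. By monotonicity and convexity, some $i\in J$ has $p(\tau^\sigma)\le p(\tau^{\sigma i})$.

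After $k$ steps we reach some $\sigma\in\A$ with $\rho(T)\le p(\tau^\sigma)$. The vector $\tau^\sigma$ is at least $t=b/(4k)$ on the indices in $\sigma$, and is zero elsewhere. So $\rho(T)$ is at most the probability that $T[\sigma]$ vanishes at independent copies of $Y_1(t)$.

\medskip\noindent\textbf{Step 3: from walks to Gaussian weights.}
Let $\omega(y)=B^{-1}e^{-\pi y^2/B^2}$. For $|\theta|\le1/2$ we have $\psi(\theta)\ge8\theta^2$. Since $\pi B^2\le8t$, Poisson summation gives
\[
\widehat\omega(\theta)=\sum_{a\in\Z}e^{-\pi B^2(\theta+a)^2}\ge e^{-\pi B^2\theta^2}\ge e^{-t\psi(\theta)}.
\]
By \eqref{eq:fourier} with $z=0$, replacing the law of $Y_1(t)$ by $\omega$ in one block cannot decrease the total weight of the zeros. After doing so in every block, that weight is $\mu_B(Z(T[\sigma]))$.
\end{proof}

\section{Integer zeros of multilinear maps}\label{sec:lattice}

\subsection{A monotonicity formula}
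Let $\Phi:\C^{m_1}\times\dots\times\C^{m_k}\to\C^{q'}$ be multilinear, and let $N=\sum_jm_j$. For $x=(x^1,\dots,x^k)$, let $r_j(x)$ be the rank of the linear map obtained from $\Phi$ by fixing $x^i$ for all $i\ne j$. For a positive integer $s$, put
\[
Z^{<s}(\Phi)=\{x\in Z(\Phi):r_1(x)+\dots+r_k(x)<s\}.
\]
Ranks are controlled by minors, so this is a variety defined by polynomials of degree $O_{N,k}(1)$.

\begin{lemma}\label{lem:mono}
For all $B\ge1$,
\begin{equation}\label{eq:mono}
B^s\mu_B(Z(\Phi))\le2^N+s\int_1^Bt^{s-1}\mu_t(Z^{<s}(\Phi))\,dt.
\end{equation}
In particular, if $\codim Z^{<s}(\Phi)\ge c$, then $\mu_B(Z(\Phi))=O_{N,k,s,c}(h_{s,c}(B))$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a lattice of rank $a$ in a Euclidean space, and let $\Lambda^*$ be its dual within its span. By Poisson summation,
\[
B^{-a}\sum_{y\in\Lambda}e^{-\pi|y|^2/B^2}=\frac1{\det\Lambda}\sum_{y\in\Lambda^*}e^{-\pi B^2|y|^2}.
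\]
The right side is nonincreasing in $B$. Differentiating gives Banaszczyk's inequality
\begin{equation}\label{eq:ban}
\sum_{y\in\Lambda}\Bigl(\frac{2\pi|y|^2}{B^2}-a\Bigr)e^{-\pi|y|^2/B^2}\le0.
\end{equation}
Now write $Z=Z(\Phi)$ and $\gamma(x)=B^{-N}e^{-\pi|x|^2/B^2}$. Termwise differentiation gives
\[
B\frac d{dB}\mu_B(Z)=\sum_{j=1}^k\ \sum_{x\in Z\cap\Z^N}\Bigl(\frac{2\pi|x^j|^2}{B^2}-m_j\Bigr)\gamma(x).
\]
In the $j$th inner sum, fix $(x^i)_{i\ne j}$. This determines $r_j(x)$, and $x^j$ then ranges over a lattice of rank at most $m_j-r_j(x)$. So \eqref{eq:ban} implies
\[
B\frac d{dB}\mu_B(Z)\le-\sum_{x\in Z\cap\Z^N}\Bigl(\sum_jr_j(x)\Bigr)\gamma(x)\le-s\mu_B(Z)+s\mu_B(Z^{<s}(\Phi)).
\]
Multiply by $B^{s-1}$ and integrate, using $\mu_1(\C^N)\le2^N$, to obtain \eqref{eq:mono}. The last assertion follows from Fact~\ref{fact:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(1)]
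If $x\in Z^{<dq}(T)$, then $r_j(x)<q$ for some $j$. This means that $(x^i)_{i\ne j}\in\Sigma_j(\lambda\cdot T)$ for some $\lambda\in\mathbb P^{q-1}$. For fixed $\lambda$, these $x$ form a variety of dimension at most $N-r$. Hence the variety of pairs $(\lambda,x)$ has dimension at most $N-r+q-1$, and $\codim Z^{<dq}(T)\ge r-q+1$. Apply Lemma~\ref{lem:mono} with $s=dq$.
\end{proof}

\subsection{Improvements from slice rank}
From now on $q=1$. Since $\mu_t(\C)\le2$ for $t\ge1$, the case $s=d$ of \eqref{eq:mono} gives
\begin{equation}\label{eq:single}
B^d\mu_B(Z(T))=O\Bigl(1+\sum_{j=1}^d\int_1^Bt^{d-1}\mu_t(\Sigma_j(T))\,dt\Bigr).
\end{equation}
Each $\Sigma_j(T)$ is itself the zero set of a multilinear map, so Lemma~\ref{lem:mono} can be applied a second time. The next lemma identifies the components on which this gains nothing.

\begin{lemma}\label{lem:linear}
Let $Y$ be an irreducible component of $Z(\Phi)$ of codimension $r$. If $Y\subseteq Z^{<r+1}(\Phi)$, then $Y$ is a product of linear subspaces of the blocks.
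\end{lemma}

\begin{proof}
Let $Y_j$ be the closure of the projection of $Y$ to the $j$th block. Choose a general point $x\in Y$. Then $x$ is a smooth point of $Y$ and lies on no other component of $Z(\Phi)$. By generic smoothness, the projection of the tangent space $T_xY$ to the $j$th block has dimension $\dim Y_j$, for each $j$.

Let $K_j\subseteq\C^{m_j}$ be the kernel of the map that defines $r_j(x)$. Letting $x^j$ vary over $K_j$ gives an affine subspace of $Z(\Phi)$ through $x$, which must lie in $Y$. Thus $K_j\subseteq Y_j$ and $K_1\times\dots\times K_k\subseteq T_xY$. This product has codimension $\sum_jr_j(x)\le r$, so it equals $T_xY$. Hence $\dim Y_j=\dim K_j$, and $Y_j=K_j$ by irreducibility. So $Y\subseteq K_1\times\dots\times K_k$, and the two sides have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(2) and (4)]
We claim that if $\GR(T)\ge r$ and $\SR(T)>r$, then
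\begin{equation}\label{eq:sigma}
\mu_B(\Sigma_j(T))=O(B^{-r-1}\log(2B))\qquad\text{for all }j.
\end{equation}
By symmetry take $j=d$. Let $\Phi(x^1,\dots,x^{d-1})=T(x^1,\dots,x^{d-1},\cdot)$, so that $Z(\Phi)=\Sigma_d(T)$ has codimension at least $r$. If $Z^{<r+1}(\Phi)$ had codimension $r$, it would contain a component of $Z(\Phi)$ of codimension $r$. Lemma~\ref{lem:linear} would then give $\SR(T)\le r$. So $\codim Z^{<r+1}(\Phi)\ge r+1$, and \eqref{eq:sigma} follows from Lemma~\ref{lem:mono}.

Substituting \eqref{eq:sigma} with $r=d$ into \eqref{eq:single} proves (4). In (2) we have $T\ne0$, so $\GR(T)\ge1$. Substituting \eqref{eq:sigma} with $r=1$ proves (2) for $d\ge3$. For $d=2$, both $\SR$ and $\GR$ equal the matrix rank, so (2) follows from (1).
\end{proof}

For part (3) we must remove the logarithm from \eqref{eq:sigma}. We give a direct argument, in the spirit of the classification of trilinear forms of geometric rank two by Geng and Landsberg~\cite{GL}.

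\begin{proof}[Proof of Theorem~\ref{thm:lattice}(3)]
A reducible trilinear form has slice rank at most one, so $\GR(T)\ge2$ by Fact~\ref{fact:reducible}. Let $\Phi(x,y)=T(x,y,\cdot)$. It suffices to show that $\codim Z^{<4}(\Phi)\ge3$. Indeed, Lemma~\ref{lem:mono} then gives $\mu_B(\Sigma_3(T))=O(B^{-3})$. The same holds for $\Sigma_1(T)$ and $\Sigma_2(T)$ by symmetry, and \eqref{eq:single} finishes the proof.

Suppose instead that $Z^{<4}(\Phi)$ contains an irreducible variety $Y$ of codimension two. At each point of $Y$ we have $r_1\le1$ or $r_2\le1$. Both conditions are closed, so we may assume that $r_2\le1$ throughout $Y$. Here $r_2(x,y)$ is the rank of the matrix $M(x)=T(x,\cdot,\cdot)$. Let $a\in\{0,1\}$ be its maximum on $Y$, and let $H$ be the closure of the projection of $Y$ to the first block. A general fibre of this projection has dimension at most $m_2-a$, so $\codim H\le2-a$. Moreover $\rank M\le a$ on $H$. We show that $\SR(T)\le2$, which is a contradiction.

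If $a=0$, then $M$ vanishes on the span of $H$, which has codimension at most two. So suppose that $a=1$. The $2\times2$ minors of $M$ are quadratic forms vanishing on the irreducible variety $H$, which has codimension at most one. There are two cases.

\medskip\noindent\textbf{Case 1: the minors all vanish on a linear hyperplane $H_0$.}
Then $M(H_0)$ is a linear space of matrices of rank at most one. Its members have a common row factor or a common column factor (see \cite[Lemma 2.6]{JKSW}). So the restriction of $T$ to $x\in H_0$ has slice rank at most one, and $\SR(T)\le2$.

\medskip\noindent\textbf{Case 2: the minors are constant multiples, not all zero, of an irreducible quadratic form $g$.}
For any $3\times3$ submatrix $D$ of $M$, the polynomial $(\det D)^2=\det(\operatorname{adj}D)$ is divisible by $g^3$. So $g^2$ divides the cubic form $\det D$, which must vanish. Hence $\rank M(x)=2$ whenever $g(x)\ne0$. The matrix $\bigwedge^2M(x)$ is $g(x)$ times a constant matrix, and its image determines the column space of $M(x)$. That column space is therefore the same plane for all such $x$. By continuity it contains the columns of every $M(x)$, so $\SR(T)\le2$.
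\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

Let $\X$ be a closed class, with $K$ as in Lemma~\ref{lem:local}, and suppose that $f$ is not $b$-close to any member of $\X$. We may assume $b\ge2K^2$, since otherwise all the claimed bounds are trivial.

By Lemma~\ref{lem:local}, there is a word $w$ of length $k\le K$ for which $\{\sigma\in I^w:f[\sigma]\notin\X\}$ is $(b/K)$-large. We have $k\ge1$, because $\X$ contains the zero tensors. Lemma~\ref{lem:transfer} now gives a tensor $S\notin\X$, in at most $K$ variables, such that
\[
\rho(f)\le\mu_B(Z(S)),\qquad\text{where }B=\sqrt{b/(2kK)}\ge1.
\]
It remains to choose $\X$ using Fact~\ref{fact:closed}, and to apply Theorem~\ref{thm:lattice} to $S$.

For Theorem~\ref{thm:main}, take $\X=\{\GR<r\}$ and use part (1) with $q=1$. Theorem~\ref{thm:sharp} is the case $r=2$, by Fact~\ref{fact:reducible}.

For Theorem~\ref{thm:slice}, take $\X$ to be $\{\SR\le1\}$, $\{\SR\le2\}$ and $\{\GR<d\}\cup\{\SR\le d\}$, and use parts (2), (3) and (4) respectively. A form of slice rank at most one is a multiple of a linear form over $\F$, because a matrix of rank one factors over $\F$.

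For Theorem~\ref{thm:systems}, let $\X$ consist of the $q$-tuples having a nontrivial linear combination of geometric rank less than $r$. If $f$ were $b$-close to such a tuple, the corresponding combination of $f_1,\dots,f_q$ would contradict the hypothesis. So part (1) applies.\qed

\appendix
\section{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use the construction of~\cite[Proposition 1.4]{JKSW}. Let $\X$ be a closed class, and fix a form $S\notin\X$ with integer coefficients and $N$ variables. Let $m_1\le m$ be even, where $m=2\lfloor n/(2N)\rfloor$. Obtain $f$ by replacing the variables of $S$ by sums of disjoint sets of new variables. The sets have size $m_1$ in the first block and size $m$ in the others. Any unused variables have coefficient zero.

Choosing one variable from each set gives a copy of $S$, so every member of $\X$ differs from $f$ on each such subtensor. Each entry lies in at most a $1/(m_1m^{d-1})$ fraction of these subtensors. Hence $f$ differs from every member of $\X$ in at least $m_1m^{d-1}$ entries. If $b\le cn$, we can therefore choose $m_1=\Theta(b)$ so that $f$ is not $b$-close to $\X$. If $b=cn$, we can take $m_1=m$.

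First let $S=\sum_{i=1}^rx^1_i\cdots x^d_i$, which has geometric rank $r$. The $r$ sums in the first block all vanish with probability $\Omega(m_1^{-r/2})$, which proves the first assertion. Also, $f(\xi)$ is integer-valued with variance $O(n^d)$, so Chebyshev's inequality gives $\rho(f)=\Omega(n^{-d/2})$. This covers $r>d$.

Now let $m_1=m$ and $R=\sqrt m$. A sum of $m$ signs equals $2y$ with probability $\Omega(1/R)$ for every integer $|y|\le R$. So $\Pr[f(\xi)=0]$ is at least a constant times $R^{-N}$ times the number of integer zeros of $S$ in $[-R,R]^N$.

The form $x_1y_1-x_2y_2$ has the distinct zeros $x=u(a,a')$, $y=v(a',a)$, where $1\le a'\le a$ are coprime and $1\le u,v\le R/a$. Their number is
\[
\sum_{a\le R}\varphi(a)\lfloor R/a\rfloor^2=\Omega(R^2\log R).
\]
This gives $\rho(f)=\Omega((\log n)/n)$ for $d=2$. For $d\ge4$, multiply this form by $x^3_1\cdots x^d_1+x^3_2\cdots x^d_2$. The product has no linear factor and gives the same lower bound.

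Finally, let $S$ be the $3\times3$ determinant, viewed as a trilinear form in the columns. Suppose it vanishes on $U_1\times U_2\times U_3$, with total codimension at most two. We may assume $U_3=\C^3$. Then $u_1\wedge u_2=0$ on $U_1\times U_2$, which is impossible since $\dim U_1+\dim U_2\ge4$. So $\SR(S)=3$. By a theorem of Katznelson~\cite{Kat}, there are $\Theta(R^6\log R)$ singular $3\times3$ integer matrices with entries in $[-R,R]$. Hence $\rho(f)=\Omega(n^{-3/2}\log n)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} B. Baily and A. Lampert, \emph{Strength is bounded linearly by Birch rank}, arXiv:2410.00248.
\bibitem{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993).
\bibitem{CM} A. Cohen and G. Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. 172 (2023).
\bibitem{Cos} K. P. Costello, \emph{Bilinear and quadratic variants on the Littlewood--Offord problem}, Israel J. Math. 194 (2013).
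\bibitem{Dra} J. Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019).
\bibitem{DK} J. Draisma and T. Karam, \emph{On subtensors of high partition rank}, arXiv:2303.03485.
\bibitem{Erd} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945).
\bibitem{GL} R. Geng and J. M. Landsberg, \emph{On the geometry of geometric rank}, Algebra Number Theory 16 (2022).
\bibitem{Gre} A. Grebennikov, \emph{Optimal bound for the polynomial Littlewood--Offord problem}, arXiv:2610.08708.
\bibitem{GK} A. Grebennikov and M. Kwan, \emph{Geometric Littlewood--Offord problems via lattice point counting}, arXiv:2505.24699.
\bibitem{Hal} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977).
\bibitem{JKSW} Z. Jin, M. Kwan, L. Sauermann and Y. Wang, \emph{Algebraic aspects of the polynomial Littlewood--Offord problem}, with an appendix by M. Kwan, A. Sah and M. Sawhney, arXiv:2505.23335.
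\bibitem{Kat} Y. R. Katznelson, \emph{Singular matrices and a uniform bound for congruence groups of $\mathrm{SL}_n(\mathbb Z)$}, Duke Math. J. 69 (1993).
\bibitem{KMZ} S. Kopparty, G. Moshkovitz and J. Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Anal. 2023:1.
\bibitem{KS} M. Kwan and L. Sauermann, \emph{Resolution of the quadratic Littlewood--Offord problem}, Compos. Math. 161 (2025).
\bibitem{LZ} A. Lampert and T. Ziegler, \emph{On rank in algebraic closure}, arXiv:2205.05329.
\bibitem{MNV} R. Meka, O. Nguyen and V. Vu, \emph{Anti-concentration for polynomials of independent random variables}, Theory Comput. 12 (2016).
\bibitem{Sch} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. 154 (1985).
\bibitem{TV} T. Tao and V. Vu, \emph{Inverse Littlewood--Offord theorems and the condition number of random discrete matrices}, Ann. of Math. 169 (2009).
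\end{thebibliography}

\end{document}
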